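\documentclass[12pt]{amsart}
\usepackage{amssymb,mathabx,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}[Defn]{Remark}
\newtheorem{Example}[Defn]{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\renewcommand{\phi}{\varphi}
\newcommand{\br}{\medskip\noindent}

\title{Two-state free evolution by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subject of this note is Anshelevich's evolution equation
\[
\Phi[\rho, \psi \boxplus \rho^{\boxplus t} \boxplus \delta_{\mb{a}}]
= \mf{B}_{\mb{a}, t}[\Phi[\rho, \psi]],
\]
which links free convolution, the two-state map $\Phi$, and the Belinschi-Nica
transformations. We derive it in a few lines from the definitions, for arbitrary
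unital functionals in any number of non-commuting variables. One factorization of
a power series shows that the left-hand side depends on $(\rho, \psi)$ only
through $\phi = \Phi[\rho, \psi]$. So one may take $\rho = \psi = \phi$, and then
the equation follows by linearity. No partitions, operator models, or
subordination results are needed. The semigroup law for $\mf{B}_{\mb{a}, t}$ and
the relation to the Bercovici-Pata bijection are obtained as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Belinschi and Nica \cite{BN08,BN09} combined free and Boolean convolution powers
into a semigroup of maps $\mf{B}_t$ on non-commutative distributions, and found
that it is intertwined with the free heat flow. Anshelevich \cite{Ans10} extended
this to all free convolution semigroups. From the two-state cumulants of
Bo\.zejko, Leinert, and Speicher \cite{BLS96} he built a map $\Phi[\rho, \psi]$,
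and his main result, Theorem~11 of \cite{Ans10}, is that for a freely infinitely
divisible state $\rho$,
\begin{equation}
\label{Evolution}
\Phi[\rho, \psi \boxplus \rho^{\boxplus t} \boxplus \delta_{\mb{a}}]
= \mf{B}_{\mb{a}, t}[\Phi[\rho, \psi]].
\end{equation}
Here $\mf{B}_{\mb{a}, t}$ is a version of $\mf{B}_t$ with a drift
$\mb{a} \in \mf{R}^d$.

\br
Several proofs are available. The first one in \cite{Ans10} expands both sides
over non-crossing partitions, using a formula of Belinschi and Nica for the
cumulants of $\mf{B}_t[\phi]$, and matches the terms by a bijection. The second
one compares Fock space models at $t = 1$ and then appeals to the semigroup law.
The drift calls for a further argument in either case. Nica
\cite[Proposition~1.10]{Nic09} proved an equivalent form of the case
$\mb{a} = 0$ in terms of subordination distributions. He obtains $t = 1$ from
partition formulas, passes to integer $t$ by the semigroup law, and then extends
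to real $t$. Liu \cite{Liu21} gave an operator-valued version, within a theory of
subordination convolution based on Hilbert modules and matricial functions.
Ebrahimi-Fard and Patras \cite{EFP19} treat subordination and the maps $\mf{B}_t$
by means of shuffle algebras. In one variable, there are also direct calculations
with analytic transforms for $t = 1$ and for semicircular $\rho$
\cite{BN08,Ans15}. These are the closest to what we do; see
Remark~\ref{Remark:Earlier}.

\br
Our proof does not compute either side of \eqref{Evolution}. We observe that
\emph{the left-hand side is determined by $\phi = \Phi[\rho, \psi]$, $\mb{a}$,
and $t$}. Since also $\phi = \Phi[\phi, \phi]$, both $\rho$ and $\psi$ may be
replaced by $\phi$, and what remains is a rearrangement of the definition of
$\mf{B}_{\mb{a}, t}$. This replacement is not available if the first argument of
$\Phi$ has to be an infinitely divisible state, so it is important to work with
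all functionals. The argument treats all $d$, $\mb{a}$, and $t$ together. Beyond
the definitions, it uses only that a substitution
$z_i \mapsto z_i + (\text{higher order terms})$ is injective.

\br
Section~\ref{Section:Preliminaries} contains the definitions. In
Section~\ref{Section:Transformations} we prove the evolution equation, and then
read off from it the properties of $\mf{B}_{\mb{a}, t}$.

\section{Preliminaries}
\label{Section:Preliminaries}

\noindent
The notation and the defining formulas are those of \cite{Ans10}.

\subsection{Power series}
All series are formal, with complex coefficients, in $d$ non-commuting variables
$\mb{z} = (z_1, \ldots, z_d)$ or $\mb{w} = (w_1, \ldots, w_d)$. For a series $h$
and $\mb{a} \in \mf{R}^d$, write
\[
h \mb{z} = (h z_1, \ldots, h z_d), \qquad
\mb{a} \cdot \mb{z} = a_1 z_1 + \ldots + a_d z_d.
\]
Substitution of a $d$-tuple of series without constant terms is a unital algebra
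homomorphism, and substitutions compose associatively.

\br
Suppose $h$ has constant term $1$. Then it has a multiplicative inverse $h^{-1}$.
The substitution $F(\mb{z}) \mapsto F(h \mb{z})$ takes each monomial to itself
plus terms of higher degree, so it is a bijection. In particular,
\begin{equation}
\label{Cancel}
F(h \mb{z}) = G(h \mb{z}) \quad \Longrightarrow \quad F = G.
\end{equation}

\subsection{Functionals and cumulants}
By a \emph{functional} we mean any unital linear map
$\psi : \mf{C} \langle x_1, \ldots, x_d \rangle \rightarrow \mf{C}$; states are
the positive functionals. The moment series of $\psi$ is
\[
M^\psi(\mb{w}) = \sum_{n \geq 1} \ \sum_{i_1, \ldots, i_n = 1}^d
\psi[x_{i_1} \ldots x_{i_n}] \, w_{i_1} \ldots w_{i_n}.
\]
Its Boolean and free cumulant series $\eta^\psi$ and $R^\psi$ are defined by
\begin{equation}
\label{Cumulants}
\eta^\psi(\mb{w}) = (1 + M^\psi(\mb{w}))^{-1} M^\psi(\mb{w}), \qquad
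R^\psi \bigl( (1 + M^\psi(\mb{w})) \mb{w} \bigr) = M^\psi(\mb{w}).
\end{equation}
These relations can be solved degree by degree in either direction. So each of
$\psi \mapsto \eta^\psi$ and $\psi \mapsto R^\psi$ is a bijection from functionals
onto series without constant term.

\subsection{Convolutions}
Free and Boolean convolutions, and their powers for $t \in \mf{R}$, are given by
\[
R^{\phi \boxplus \psi} = R^\phi + R^\psi, \quad
R^{\phi^{\boxplus t}} = t R^\phi, \qquad
\eta^{\phi \uplus \psi} = \eta^\phi + \eta^\psi, \quad
\eta^{\phi^{\uplus t}} = t \eta^\phi.
\]
A state $\rho$ is freely infinitely divisible when
$\rho_t = \rho^{\boxplus t}$ is a state for every $t \geq 0$. The functional
$\delta_{\mb{a}}$ is evaluation at $\mb{a}$. Since
$1 + M^{\delta_{\mb{a}}}(\mb{w}) = (1 - \mb{a} \cdot \mb{w})^{-1}$, we have
\[
\eta^{\delta_{\mb{a}}}(\mb{w}) = R^{\delta_{\mb{a}}}(\mb{w}) = \mb{a} \cdot \mb{w}.
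\]

\subsection{The two transformations}

\begin{Defn}
For functionals $\rho, \psi$, the functional $\Phi[\rho, \psi]$ is given by
\begin{equation}
\label{Phi}
\eta^{\Phi[\rho, \psi]}(\mb{w})
= (1 + M^\psi(\mb{w}))^{-1} R^\rho \bigl( (1 + M^\psi(\mb{w})) \mb{w} \bigr).
\end{equation}
The two-state cumulant series $R^{\phi, \psi}$ is defined by the same relation,
with $\eta^\phi$ on the left and $R^{\phi, \psi}$ in place of $R^\rho$. Thus
$\phi = \Phi[\rho, \psi]$ means that $R^{\phi, \psi} = R^\rho$.
\end{Defn}

\noindent
Comparing \eqref{Phi} with \eqref{Cumulants}, we see that for every functional
$\psi$,
\begin{equation}
\label{Diagonal}
\Phi[\psi, \psi] = \psi.
\end{equation}

\begin{Defn}
For $\mb{a} \in \mf{R}^d$ and $t \neq -1$,
\begin{equation}
\label{B}
\mf{B}_{\mb{a}, t}[\phi]
= \Bigl( (\phi^{\boxplus (1+t)} \boxplus \delta_{\mb{a}})
\uplus \delta_{-\mb{a}} \Bigr)^{\uplus 1/(1+t)}.
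\end{equation}
For the remaining value of $t$ we put
$\mf{B}_{\mb{a}, -1}[\phi] = \Phi[\phi, \delta_{\mb{a}}]$, in agreement with
Theorem~10(e) of \cite{Ans10}. Finally, $\mf{B}_t = \mf{B}_{0, t}$.
\end{Defn}

\section{The evolution equation for $\Phi[\rho, \psi]$ and $\mf{B}_{\mb{a}, t}$}
\label{Section:Transformations}

\subsection{Properties of $\Phi$}
Free convolution acts simply on $R^\psi$ and not on $M^\psi$, so we first remove
$M^\psi$ from the definition of $\Phi$.

\begin{Lemma}
\label{Lemma:Change}
Let $\phi = \Phi[\rho, \psi]$ and $p = 1 + R^\psi(\mb{z})$. Then
\[
\eta^\phi(p^{-1} \mb{z}) = p^{-1} R^\rho(\mb{z}).
\]
\end{Lemma}

\begin{proof}
By \eqref{Cancel}, we may check this after substituting
$\mb{z} = (1 + M^\psi(\mb{w})) \mb{w}$. By \eqref{Cumulants}, $p$ becomes
$1 + M^\psi(\mb{w})$. So $p^{-1} \mb{z}$ becomes $\mb{w}$, and the identity
becomes \eqref{Phi}.
\end{proof}

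\begin{Thm}
\label{Thm:Evolution}
Let $\rho, \psi$ be functionals, $\mb{a} \in \mf{R}^d$, and $t \in \mf{R}$.
\begin{enumerate}
\item[(a)]
In the first argument,
\[
\Phi[\rho^{\boxplus t} \boxplus \delta_{\mb{a}}, \psi]
= \Phi[\rho, \psi]^{\uplus t} \uplus \delta_{\mb{a}}.
\]
\item[(b)]
In the second argument,
\[
\begin{split}
\Phi[\rho, \psi \boxplus \rho^{\boxplus t} \boxplus \delta_{\mb{a}}]
& = \mf{B}_{\mb{a}, t}[\Phi[\rho, \psi]] \\
& = \mf{B}_t[\Phi[\rho, \psi \boxplus \delta_{\mb{a}}]]
= \mf{B}_{\mb{a}, 0}[\Phi[\rho, \psi \boxplus \rho^{\boxplus t}]].
\end{split}
\]
In particular,
$\Phi[\rho, \psi \boxplus \rho^{\boxplus t}] = \mf{B}_t[\Phi[\rho, \psi]]$. That
is, $R^{\phi, \psi} = R^\rho$ implies
$R^{\mf{B}_t[\phi], \psi \boxplus \rho^{\boxplus t}} = R^\rho$ for all $t$.
\end{enumerate}
\end{Thm}

\begin{proof}
For part (a), the right-hand side of \eqref{Phi} is linear in $R^\rho$, and equals
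$\mb{a} \cdot \mb{w}$ when $R^\rho(\mb{z}) = \mb{a} \cdot \mb{z}$. So both sides
of (a) have the Boolean cumulant series
$t \eta^{\Phi[\rho, \psi]}(\mb{w}) + \mb{a} \cdot \mb{w}$.

\br
For part (b), denote
\[
\phi = \Phi[\rho, \psi], \qquad
\tilde{\phi} = \Phi[\rho, \psi \boxplus \rho^{\boxplus t} \boxplus \delta_{\mb{a}}],
\qquad
s(\mb{w}) = 1 + t \eta^\phi(\mb{w}) + \mb{a} \cdot \mb{w}.
\]
Let $p = 1 + R^\psi(\mb{z})$ and $\mb{v} = p^{-1} \mb{z}$. Then
$\mb{z} = p \mb{v}$ and, by the lemma,
$R^\rho(\mb{z}) = p \, \eta^\phi(\mb{v})$. Hence
\begin{equation}
\label{Factor}
1 + R^{\psi \boxplus \rho^{\boxplus t} \boxplus \delta_{\mb{a}}}(\mb{z})
= p + t R^\rho(\mb{z}) + \mb{a} \cdot \mb{z}
= p \, s(\mb{v}).
\end{equation}
The inverse of this series is $s(\mb{v})^{-1} p^{-1}$, so the lemma applied to
$\tilde{\phi}$ reads
$\eta^{\tilde{\phi}}(s(\mb{v})^{-1} \mb{v}) = s(\mb{v})^{-1} \eta^\phi(\mb{v})$.
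By \eqref{Cancel},
\begin{equation}
\label{Key}
\eta^{\tilde{\phi}} \bigl( s(\mb{w})^{-1} \mb{w} \bigr)
= s(\mb{w})^{-1} \eta^\phi(\mb{w}).
\end{equation}
By \eqref{Cancel} again, this equation determines $\tilde{\phi}$ from $\phi$,
$\mb{a}$, and $t$. So all pairs $(\rho, \psi)$ with $\Phi[\rho, \psi] = \phi$ give
the same $\tilde{\phi}$. By \eqref{Diagonal}, one such pair is $(\phi, \phi)$.
Therefore
\[
\tilde{\phi} = \Phi[\phi, \sigma], \qquad \text{where }
\sigma = \phi^{\boxplus (1+t)} \boxplus \delta_{\mb{a}}.
\]
For $t = -1$ this is $\mf{B}_{\mb{a}, -1}[\phi]$ by definition. Otherwise, we use
\eqref{Diagonal} and part (a) to write
\[
\sigma = \Phi[\sigma, \sigma]
= \Phi[\phi^{\boxplus (1+t)} \boxplus \delta_{\mb{a}}, \sigma]
= \tilde{\phi}^{\uplus (1+t)} \uplus \delta_{\mb{a}},
\]
so that
$\tilde{\phi} = (\sigma \uplus \delta_{-\mb{a}})^{\uplus 1/(1+t)}
= \mf{B}_{\mb{a}, t}[\phi]$.
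This is the first equality in (b). The other two follow from it, on replacing
$(\psi, \mb{a}, t)$ by $(\psi \boxplus \delta_{\mb{a}}, 0, t)$ and by
$(\psi \boxplus \rho^{\boxplus t}, \mb{a}, 0)$.
\end{proof}

\begin{Remark}
Taking $\rho$ to be a freely infinitely divisible state, we get every assertion of
Theorem~11 of \cite{Ans10}. That $\Phi[\rho, \psi]$ is positive for such $\rho$
and any state $\psi$ is a separate result, Corollary~8 of that paper, which we
neither use nor reprove.
\end{Remark}

\subsection{Properties of $\mf{B}_{\mb{a}, t}$}
So far, nothing about $\mf{B}_{\mb{a}, t}$ has been used except its definition.
The theorem therefore also gives short proofs of the following results from
\cite{BN09,Ans10,Nic09}. Nica's subordination distribution $\rho \boxright \psi$
is the functional whose \emph{free} cumulant series is the right-hand side of
\eqref{Phi}.

\begin{Cor}
The following hold for all functionals and all values of the parameters.
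\begin{enumerate}
\item[(a)]
$\mf{B}_{\mb{a}, t} \circ \mf{B}_{\mb{b}, r} = \mf{B}_{\mb{a} + \mb{b}, t + r}$.
\item[(b)]
$\mf{B}_1$ is the Boolean-to-free Bercovici-Pata bijection:
$R^{\mf{B}_1[\phi]} = \eta^\phi$.
\item[(c)]
$\mf{B}_{\mb{a}, t}[\rho \boxright \psi]
= \rho \boxright (\psi \boxplus \rho^{\boxplus t} \boxplus \delta_{\mb{a}})$.
\end{enumerate}
\end{Cor}

\begin{proof}
By the theorem, both maps in (a) take $\phi = \Phi[\phi, \phi]$ to
$\Phi[\phi, \phi^{\boxplus (1 + t + r)} \boxplus \delta_{\mb{a} + \mb{b}}]$. For
(b), choose $\rho$ with $R^\rho = \eta^\phi$. Then $\phi = \Phi[\rho, \delta_0]$,
and so $\mf{B}_1[\phi] = \Phi[\rho, \rho] = \rho$. It follows that
$\rho \boxright \psi = \mf{B}_1[\Phi[\rho, \psi]]$. Since $\mf{B}_1$ commutes with
$\mf{B}_{\mb{a}, t}$ by (a), applying it to \eqref{Evolution} gives (c).
\end{proof}

\begin{Example}
Equation \eqref{Key} can also be used to compute
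$\tilde{\phi} = \mf{B}_{\mb{a}, t}[\phi]$. Let $d = 1$ and
$\phi = \frac{1}{2} (\delta_{-1} + \delta_1)$, so that $\eta^\phi(w) = w^2$ and
$s = 1 + a w + t w^2$. With $u = w/s$ we get $\eta^{\tilde{\phi}}(u) = w^2/s$.
Thus $1 - a u - t \eta^{\tilde{\phi}}(u) = 1/s$, and
\[
\eta^{\tilde{\phi}}(u) = \frac{u^2}{1 - a u - t \eta^{\tilde{\phi}}(u)}.
\]
Iteration gives the continued fraction with Jacobi parameters
$(0, a, a, \ldots)$, $(1, t, t, \ldots)$. For $t \geq 0$ these are the free
Meixner distributions, as in Lemma~3 of \cite{Ans10}.
\end{Example}

\begin{Remark}[Relation to earlier arguments]
\label{Remark:Earlier}
The change of variables in Lemma~\ref{Lemma:Change} is standard; see Lecture~16 of
\cite{NS06}. It is used in \cite{Ans10} for other purposes, and the group formed
by such substitutions is studied in \cite{EFPTZ23}. Our proof of
Theorem~\ref{Thm:Evolution}(a) is the one indicated in \cite{Ans10}. The special
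case $\rho = \psi$ of part (b), with which our proof ends, is equation~(10) of that
paper, where it serves as motivation. What we add is the reduction of the general
case to this one, by means of \eqref{Factor} and \eqref{Key}.

\br
Those two formulas have familiar counterparts in one variable. Write $F_\phi$ for
the reciprocal Cauchy transform, and $E_\phi(\zeta) = \zeta - F_\phi(\zeta)$. The
factorization \eqref{Factor} corresponds to the subordination relation
$F_{\nu \boxplus \psi} = F_\psi \circ F_{\nu \boxright \psi}$, see
\cite{Len07,Nic09}, written for the inverse functions. Equation \eqref{Key}
becomes
\[
E_{\tilde{\phi}} \bigl( \zeta + a + t E_\phi(\zeta) \bigr) = E_\phi(\zeta),
\]
and for $a = 0$ the inner map is the inverse of the subordination function of
$\phi^{\boxplus (1+t)}$ with respect to $\phi$. Belinschi and Nica proved the
one-variable semicircular case of \eqref{Evolution} by identifying this
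subordination function with that of the free heat flow \cite[Theorem~1.6]{BN08};
see \cite[Lemma~3]{Ans15} for a version with non-zero mean. For general $\rho$ and
$t = 1$, a short one-variable calculation appears in the proof of
\cite[Lemma~2]{Ans15}. None of these results enters the proof above.
\end{Remark}

\end{document}
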